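# Creeping of multidimensional Lévy processes through curved boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which parts of the boundary of a $C^{1,1}$ or convex domain can be hit by a Lévy process at its first exit time. No condition is imposed on the Lévy triplet. For a starting point with a positive density, the boundary part of the exit law is equivalent to surface measure on the set of points where the normal projection of the process creeps upwards. Vigon's integral test makes this set explicit. The criterion follows from an exact formula for the small-time flux of continuous exits. We also treat arbitrary open sets at points with a tangent ball, and we show that the smoothness required of the boundary is sharp on the Hölder scale.

## 1. Introduction

Let $(X_t,t\ge0)$ be a Lévy process in $\mathbb R^d$, $d\ge2$, with $X_0=0$ and Lévy–Khintchine triplet $(b,A,\nu)$. For an open set $D$ and $x\in D$ put
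$$\tau^x_D=\inf\{t\ge0: x+X_t\notin D\}.$$
The process either jumps out of $D$ or leaves it at a time of continuity. In the second case it is said to *creep*. We ask for which Borel sets $B\subset\partial D$
$$P\big(\tau^x_D<\infty,\ x+X_{\tau^x_D}\in B\big)>0. \tag{1}$$

Exits by a jump are described by the Ikeda–Watanabe formula [5], so (1) concerns the part of harmonic measure that this formula misses. It also decides where boundary values enter the probabilistic solution of the Dirichlet problem. For degenerate diffusions this is the subject of Fichera's classification of boundary points (cf. [3] and [13]).

On the line the problem is solved. Millar [9] settled most cases, and Vigon [15] completed the answer by an integral test on the Lévy measure. In higher dimensions (1) was taken up by Millar [10] in 1975, who obtained criteria for a class of processes and sets. Sztonyk [14] proved that the boundary of a Lipschitz domain is not hit if $A=0$ and the process satisfies conditions that hold in the rotation invariant case. Wu [17] studied isotropic stable processes in rough open sets. Chaumont and Pellas [1] computed the probability that a bivariate subordinator with a continuous renewal density creeps through a monotone curve. Several of these results allow rougher sets than ours, but all of them restrict the process. To our knowledge, no criterion for a general triplet was available even when $D$ is a ball.

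We give such a criterion. Denote by $\sigma$ the $(d-1)$-dimensional Hausdorff measure, by $n$ the outer unit normal, and by $\mathcal C$ the set of unit vectors $\theta$ for which $\theta\cdot X$ creeps upwards. If $D$ is convex or of class $C^{1,1}$, then (1) holds for a set of $x$ of positive Lebesgue measure if and only if
$$\sigma\{z\in B: n(z)\in\mathcal C\}>0 .$$
In particular, $X$ can hit the sphere on leaving a ball exactly when $\sigma(\mathcal C)>0$.

The main question is why a curved boundary may be replaced by its tangent planes. Vigon's test is unstable under a change of direction, and $n$ may take a single exceptional value on a nowhere dense set of positive surface measure. A pointwise comparison is therefore not available. Instead we average over the starting point and dilate the boundary until it is flat. For a sampled path, the derivative of the exit measure in the dilation parameter is bounded by a sum of squared increments between successive record times. These are stopping times, so the sum has expectation $O(T)$ on $[0,T]$, whatever the small jumps are.

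Two familiar devices enter the proof. Exchanging the starting point with the exit point is a form of the duality lemma for random walks (cf. [2], Chapter XII). To retain only continuous exits we discard large increments, as is done in high-frequency statistics to isolate the continuous part of a process (cf. [8] and [7]).

Section 2 introduces the flux of continuous exits and computes it for flat boundaries. Section 3 proves the flux formula for pure jump processes. Section 4 extends it to all Lévy processes and derives the hitting criterion. Section 5 contains examples and shows that the smoothness assumptions are sharp.

## 2. Flux and flat boundaries

In this section $d\ge1$. Let $w$ be a càdlàg path with $w_0=0$. Denote by $V_T(w;D,B)$ the Lebesgue measure of the set of $x\in D$ for which the first exit time $\tau$ of $x+w$ from $D$ satisfies
$$\tau\le T,\qquad w_\tau=w_{\tau-},\qquad x+w_\tau\in B .$$
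Translation invariance of Lebesgue measure gives
$$V_{T+h}(w;D,B)\le V_T(w;D,B)+V_h(w_{T+\cdot}-w_T;D,B). \tag{2}$$
Hence $EV_T(X;D,B)$ is nondecreasing and subadditive in $T$. We define the *flux* by
$$\Phi_D(B)=\lim_{T\downarrow0}\frac{EV_T(X;D,B)}{T}=\sup_{T>0}\frac{EV_T(X;D,B)}{T}\in[0,\infty]. \tag{3}$$

The limit is increasing along $T=2^{-j}$, so $\Phi_D$ is a measure, carried by $\partial D$. It is inner regular with respect to compact sets, because each $EV_T(X;D,\cdot)$ is an increasing limit of finite measures. Moreover, $\Phi_D(B)=0$ if and only if for almost every $x\in D$ the probability of creeping out through $B$ is zero.

**Lemma 2.1.** *Let $X$ and $Y$ be Lévy processes, one of which is the sum of the other and an independent, possibly zero, compound Poisson process $J$. Let $D,\tilde D,U$ be open sets with $D\cap U\subset\tilde D$, and let $B\subset U\setminus\tilde D$ be Borel. Then*
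$$\Phi^X_D(B)\le\Phi^Y_{\tilde D}(B).$$

*Proof.* Fix $T$ and set $h=T/m$. Suppose that $x+X$ creeps out of $D$ through $B$ at a time $\tau\le T$.

Almost surely $\tau$ is not a jump time of $J$. Indeed, if $X=Y+J$, then $X$ jumps whenever $J$ does. If $Y=X+J$, then $\tau$ is independent of $J$. Thus near $\tau$ the path $x+X$ stays in $U$ and has the same increments as $Y$.

For large $m$, choose $k$ with $kh<\tau\le(k+1)h$. The path $x+X_{kh}+Y_{kh+\cdot}-Y_{kh}$ then creeps out of $\tilde D$ through $B$ by time $h$. Fatou's lemma and the substitution $y=x+X_{kh}$ yield
$$EV_T(X;D,B)\le\liminf_{m\to\infty}m\,EV_h(Y;\tilde D,B)=T\,\Phi^Y_{\tilde D}(B).\qquad\square$$

Thus the flux is local, monotone in the domain, and unchanged when the jumps larger than some $\varepsilon>0$ are removed.

For a real càdlàg path $Z$ with $Z_0=0$ put $\ell_T(Z)=V_T(Z;(-\infty,0),\{0\})$. For all but countably many levels $a>0$, the passage times
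$$\tau_a=\inf\{t:Z_t\ge a\},\qquad \tau_a^+=\inf\{t:Z_t>a\}$$
agree, and $a$ is not the value of $Z$ at a jump time. The map $a\mapsto\tau_a^+$ carries Lebesgue measure to $dS$, where $S_t=\sup_{s\le t}Z_s$. Consequently $\ell_T(Z)=S^c_T$, the continuous part of $S$. Define
$$\gamma(\theta)=\lim_{T\downarrow0}T^{-1}E\,\ell_T(\theta\cdot X),\qquad\theta\in\mathbb R^d .$$
This function is Borel and positively homogeneous of degree one. It is the flux per unit area through a hyperplane with unit normal $\theta$.

A real Lévy process $Z$ *creeps upwards* if $P(Z_{\tau_a^+}=a)>0$ for some, and then for all, $a>0$ (see [9]). By Fubini's theorem, $\theta\cdot X$ creeps upwards if and only if $\gamma(\theta)>0$.

We use the following result of Millar and Vigon ([9], [15]; see [6], Theorem 7.11). A real Lévy process of unbounded variation with Lévy measure $\Pi$ creeps upwards if and only if it has a Gaussian component or
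$$\int_0^1\frac{x\,\Pi((x,\infty))}{\int_0^x\int_y^1\Pi((-1,-u])\,du\,dy}\,dx<\infty . \tag{4}$$

**Theorem 2.2.**

(i) *If $\theta\cdot X$ has bounded variation and drift $\delta$, then $\gamma(\theta)=\delta^+$.*

(ii) *If $\theta\cdot X$ has unbounded variation, then $\gamma(\theta)=\infty$ when $\theta^\top A\theta>0$ or the Lévy measure of $\theta\cdot X$ satisfies (4). Otherwise $\gamma(\theta)=0$.*

*Proof.* Write $Z=\theta\cdot X$.

(i) Let $R_t=\sum_{s\le t}|\Delta Z_s|$. Since $dS\le\delta^+dt+dR$, we have $S^c_T\le\delta^+T$. Since $S_T\ge Z_T$ and $\Delta S\le\Delta R$, we also have $S_T^c\ge\delta T-2R_T$. Now $R_T/T\to0$ almost surely ([12], Theorem 43.20), and Fatou's lemma applies.

(ii) It suffices to show that $\gamma(\theta)<\infty$ forces $\gamma(\theta)=0$. By (2) and (3),
$$E[S^c_{t+h}-S^c_t\mid\mathcal F_t]\le\gamma(\theta)h .$$
Hence $P(d\omega)\,dS^c_t\le\gamma(\theta)P(d\omega)\,dt$ on the predictable $\sigma$-field. The measure on the left is carried by the predictable set $\{S_{t-}=Z_{t-}\}$. By Rogozin's theorem [11], $\liminf_{s\downarrow0}Z_s/s=-\infty$ almost surely. Time reversal therefore gives
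$$P(S_t=Z_t)=P\big(\inf_{s\le t}Z_s\ge0\big)=0,\qquad t>0.$$
The predictable set is thus $P\otimes dt$-null, and $S^c=0$. $\square$

## 3. Curved boundaries: Pure jump processes

From now on $d\ge2$. We first treat processes without a Gaussian component. The estimates obtained on the way hold for every triplet and will be used again in Section 4.

### 3.1. Boundary charts

Write $x=(x',x^d)\in\mathbb R^{d-1}\times\mathbb R$, and let $A'$ be the upper left $(d-1)\times(d-1)$ block of $A$. For a locally Lipschitz function $g:\mathbb R^{d-1}\to\mathbb R$ and $E\subset\mathbb R^{d-1}$ put
$$D_g=\{x:x^d+g(x')<0\},\qquad \hat E=\{(z,-g(z)):z\in E\},\qquad\theta_z=(\nabla g(z),1).$$
The area formula and the homogeneity of $\gamma$ give
$$\int_{\hat E}\gamma(n)\,d\sigma=\int_E\gamma(\theta_z)\,dz . \tag{5}$$
Integrals over null sets are zero even if the integrand is infinite. We write $|E|$ for Lebesgue measure and $E_r$ for the closed $r$-neighborhood of $E$.

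An open set $D$ is *locally of the form $D_g$* if every boundary point has a neighborhood $U$ and orthonormal coordinates in which $D\cap U=D_g\cap U$. The function $g$ may depend on the point. The set is of class $C^{1,\beta}$ if each $\nabla g$ can be taken Hölder continuous of order $\beta$ on $\mathbb R^{d-1}$.

### 3.2. The flux formula

**Assumption 3.1.** There exists $p\in(1,2]$ such that

(i) $A=0$ and $\int_{|y|\le1}|y|^p\,\nu(dy)<\infty$,

(ii) $D$ is of class $C^{1,p-1}$.

**Remark 3.2.** For $p=2$, condition (i) only says that $A=0$. Less active small jumps allow a less smooth boundary.

**Theorem 3.3.** *Under Assumption 3.1, every Borel set $B\subset\partial D$ satisfies*
$$\Phi_D(B)=\int_B\gamma(n(z))\,\sigma(dz). \tag{6}$$

### 3.3. Proofs

For a real sequence $Z=(Z_0,\dots,Z_m)$ put
$$r_k(Z)=\Big(Z_k-\max_{j<k}Z_j\Big)^+,\qquad 1\le k\le m .$$
The *record times* $0=k_0<k_1<\cdots$ of $Z$ are $0$ and the indices $k$ with $r_k(Z)>0$.

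#### 3.3.1. Filtering the record increments

Continuous passages can be recovered from a sampled path by dropping the records that are set by a large increment. Let $\chi_v(y)=(1-|y|/v)^+$.

**Lemma 3.4.** *Let $w:[0,T]\to\mathbb R^d$ be càdlàg and let $G,\psi:\mathbb R^d\to\mathbb R$ be continuous. Put $t_k=kT/m$, $Z^m_k=G(w_{t_k})$ and $\tau_a=\inf\{t:G(w_t)\ge a\}$. Then*
$$\lim_{v\downarrow0}\lim_{m\to\infty}\sum_{k=1}^m\psi(w_{t_k})\,\chi_v(w_{t_k}-w_{t_{k-1}})\,r_k(Z^m)
=\int_{G(w_0)}^\infty\mathbf 1_{\{\tau_a\le T,\ \Delta w_{\tau_a}=0\}}\,\psi(w_{\tau_a})\,da .$$

*Proof.* Let $k(a)=\min\{k:Z_k^m\ge a\}$. The sum equals
$$\int_{G(w_0)}^\infty\mathbf 1_{\{k(a)\le m\}}\,\psi(w_{t_{k(a)}})\,\chi_v(w_{t_{k(a)}}-w_{t_{k(a)-1}})\,da .$$
Only levels $a<\sup_{t\le T}G(w_t)$ matter. Discard the countably many levels for which $\tau_a\ne\inf\{t:G(w_t)>a\}$, or for which $a=G(w_t)$ at a jump time $t$ of $w$.

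For the remaining levels, right continuity shows that $t_{k(a)}\ge\tau_a$ and $t_{k(a)}\to\tau_a$. If $w$ is continuous at $\tau_a$, the increment in the integrand tends to zero. If $w$ jumps at $\tau_a$, then $G(w_{\tau_a})>a$. In that case $t_{k(a)-1}<\tau_a\le t_{k(a)}$ for large $m$, and the increment tends to $\Delta w_{\tau_a}$.

In both cases the integrand converges to $\psi(w_{\tau_a})\chi_v(\Delta w_{\tau_a})$. Dominated convergence, first in $m$ and then in $v$, finishes the proof. $\square$

#### 3.3.2. Dilating the boundary

Let $q:\mathbb R^{d-1}\to[0,\infty)$ be even and continuous, and let $c$ be a probability density on $(0,1)$. Put
$$\nabla_\lambda g(z,y)=\frac{g(z+\lambda y)-g(z)}{\lambda}.$$
We say that $g$ satisfies condition $(+)$, respectively $(-)$, if for all $z$ and $y$
$$\pm\,\partial_\lambda\nabla_\lambda g(z,y)\ge-c(\lambda)q(y)\qquad\text{for almost every }\lambda\in(0,1). \tag{7}$$

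Fix points $w_0,\dots,w_m\in\mathbb R^d$ of norm at most $R$ and weights $\chi_1,\dots,\chi_m\in[0,1]$. Fix also a Borel function $0\le\phi\le1$ on $\mathbb R^{d-1}$ that vanishes outside a compact set $F$. For $\lambda\in(0,1]$ and $u\in\mathbb R^{d-1}$ define
$$Z_k^{\lambda,u}=w_k^d+\lambda^{-1}g(u+\lambda w_k'),\qquad
\Sigma^{\lambda,u}=\sum_{i\ge1}q(w'_{k_i}-w'_{k_{i-1}}),$$
where the $k_i$ are the record times of $Z^{\lambda,u}$. We compare the curved and the flat quantities
$$I^1=\int\sum_{k=1}^m\phi(u+w_k')\,\chi_k\,r_k(Z^{1,u})\,du,\qquad
I^0=\int\phi(z)\sum_{k=1}^m\chi_k\,r_k(\theta_z\cdot w)\,dz .$$

**Lemma 3.5.** *If $g$ is locally Lipschitz and satisfies $(\pm)$, then*
$$\pm(I^1-I^0)\le\int_0^1c(\lambda)\int_{F_R}\Sigma^{\lambda,u}\,du\,d\lambda .$$

*Proof.* We parametrize the $k$th term by the position $z=u+\lambda w_k'$ at step $k$. Put $\rho_k(\lambda,z)=r_k(Z^{\lambda,z-\lambda w_k'})$. Then
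$$\rho_k(\lambda,z)=\Big(\min_{j<k}f_j(\lambda)\Big)^+,\qquad
f_j(\lambda)=w_k^d-w_j^d-\nabla_\lambda g(z,w_j'-w_k').$$
If $g$ is differentiable at $z$, then $\rho_k(0+,z)=r_k(\theta_z\cdot w)$. Hence
$$I^1-I^0=\sum_{k=1}^m\chi_k\int\phi(z)\big(\rho_k(1,z)-\rho_k(0+,z)\big)\,dz . \tag{8}$$

Fix $k$ and $z$. The functions $f_j$ and $\rho_k$ are locally Lipschitz in $\lambda\in(0,1]$, so they are all differentiable at almost every $\lambda$. Consider such a $\lambda$.

If $\rho_k=0$, then $\partial_\lambda\rho_k=0$. If $\rho_k>0$, let $j^*$ be the smallest index that minimizes $f_j(\lambda)$. The function $f_{j^*}-\rho_k$ has a local minimum at $\lambda$, so $\partial_\lambda\rho_k=\partial_\lambda f_{j^*}$. By (7),
$$\pm\,\partial_\lambda\rho_k(\lambda,z)\le c(\lambda)\,\mathbf 1_{\{\rho_k(\lambda,z)>0\}}\,q(w_k'-w_{j^*}') .$$

We integrate this over $\lambda$, insert the result into (8), and return to the variable $u=z-\lambda w_k'$. The condition $\rho_k>0$ now says that $k$ is a record time of $Z^{\lambda,u}$. The index $j^*$ is the first one at which $\max_{j<k}Z_j^{\lambda,u}$ is attained, that is, the preceding record time. Since $\chi_k\phi(u+\lambda w_k')\le\mathbf 1_{F_R}(u)$, summation over $k$ proves the claim. $\square$

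#### 3.3.3. Comparison with the tangent planes

We use two choices of $(q,c)$, each with an associated constant $\kappa$.

- **(Q)** The triplet is arbitrary, $q(y)=\frac12y^\top\Lambda y$ for a positive semidefinite matrix $\Lambda$, and $c\equiv1$. We put $\kappa=\frac12\operatorname{tr}(\Lambda A')$.
- **(H)** Assumption 3.1(i) holds, $q(y)=L|y|^p$ for some $L\ge0$, and $c(\lambda)=(p-1)\lambda^{p-2}$. We put $\kappa=0$.

Let $X^\varepsilon$ be $X$ with its jumps of norm larger than $\varepsilon$ removed.

**Lemma 3.6.** *In both cases there are functions $e_\varepsilon$ such that $\lim_{\varepsilon\downarrow0}\lim_{T\downarrow0}e_\varepsilon(T)/T=\kappa$ and*
$$E\sum_{i=1}^mq\big((X^\varepsilon_{\zeta_i}-X^\varepsilon_{\zeta_{i-1}})'\big)\le e_\varepsilon(T)$$
*for all $m$ and all stopping times $0=\zeta_0\le\cdots\le\zeta_m\le T$.*

*Proof.* Write $X_t^\varepsilon=M_t+b_\varepsilon t$, where $M$ is a martingale with covariance $tQ_\varepsilon$ and
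$$Q_\varepsilon=A+\int_{|y|\le\varepsilon}yy^\top\nu(dy).$$
Note that $Q_\varepsilon\to A$ as $\varepsilon\downarrow0$.

In case (Q), orthogonality of martingale increments and Minkowski's inequality allow us to take
$$e_\varepsilon(T)=\Big(\sqrt{T\operatorname{tr}(\Lambda Q'_\varepsilon)/2}+T\sqrt{q(b'_\varepsilon)}\Big)^2 .$$

In case (H), the Burkholder–Davis–Gundy inequality and $p\le2$ give
$$E|M_{\zeta_i}-M_{\zeta_{i-1}}|^p\le C_p\,E\sum_{\zeta_{i-1}<t\le\zeta_i}|\Delta M_t|^p .$$
We may therefore take
$$e_\varepsilon(T)=2^{p-1}L\Big(C_pT\int_{|y|\le\varepsilon}|y|^p\,\nu(dy)+|b_\varepsilon|^pT^p\Big).\qquad\square$$

**Proposition 3.7.** *Consider case (Q) or (H). Let $g$ be locally Lipschitz and $K\subset\mathbb R^{d-1}$ compact. Under condition $(+)$,*
$$\Phi_{D_g}(\hat K)\le\int_K\gamma(\theta_z)\,dz+\kappa|K| .$$
*Under condition $(-)$,*
$$\int_K\gamma(\theta_z)\,dz\le\Phi_{D_g}(\hat K)+\kappa|K| .$$

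*Proof.* Fix $\varepsilon\in(0,1)$. By Lemma 2.1, applied in dimensions $d$ and one, replacing $X$ by $X^\varepsilon$ changes neither $\Phi_{D_g}$ nor $\gamma$. We make this replacement. Let $\zeta=\inf\{t:|X_t|>4\varepsilon\}$ and $\bar X_t=X_{t\wedge\zeta}$, so that $|\bar X|\le5\varepsilon$.

*Step 1: the sampled path.* We apply Lemma 3.5 with
$$w_k=\bar X_{kT/m},\qquad\chi_k=\chi_v(w_k-w_{k-1}),$$
and a continuous $\phi$ satisfying $\mathbf 1_K\le\phi\le\mathbf 1_{K_\varepsilon}$.

For fixed $(\lambda,u)$ the sequence $Z^{\lambda,u}$ is adapted, so its record times are stopping times. Set $k_i=m$ if there is no $i$th record. Lemma 3.6 with $\zeta_i=(k_iT/m)\wedge\zeta$ gives $E\Sigma^{\lambda,u}\le e_\varepsilon(T)$. Thus
$$\pm E(I^1-I^0)\le|K_{6\varepsilon}|\,e_\varepsilon(T).$$

*Step 2: the continuous-time limit.* The point $(u,-a)$ lies in $D_g$ exactly when $a>g(u)$. The path $(u,-a)+\bar X$ leaves $D_g$ at the first time when $\bar X^d_t+g(u+\bar X_t')\ge a$. Lemma 3.4, applied for each $u$ and each $z$, therefore gives
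$$I^1\to\int\phi(x')\,V_T(\bar X;D_g,dx),\qquad I^0\to\int\phi(z)\,\ell_T(\theta_z\cdot\bar X)\,dz$$
as $m\to\infty$ and then $v\downarrow0$.

All integrands and their supports are bounded by deterministic constants, because $\bar X$ is bounded and $g$ is locally Lipschitz. So the expectations converge as well. Letting $\phi$ decrease to $\mathbf 1_K$, we obtain
$$\pm\Big(EV_T(\bar X;D_g,\hat K)-\int_KE\,\ell_T(\theta_z\cdot\bar X)\,dz\Big)\le|K_{6\varepsilon}|\,e_\varepsilon(T). \tag{9}$$

*Step 3: removing the stopping.* Put $X_T^*=\sup_{t\le T}|X_t|$. On $\{X_T^*\le4\varepsilon\}$ the paths $X$ and $\bar X$ agree up to time $T$. For either path, and for almost every $z\in K$, both $V_T(\cdot\,;D_g,\hat K)$ and $\ell_T(\theta_z\cdot{})$ are at most $C(1+X_T^*)^d$. Here and below $C$ does not depend on $T\le1$.

Doob's inequality gives $P(X_T^*\ge\varepsilon)\le CT$. The jumps are bounded by $\varepsilon$, so the strong Markov property at successive displacements larger than $\varepsilon$ gives
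$$P(X_T^*>2\varepsilon j)\le(CT)^j,\qquad j\ge1 .$$
Hence
$$E\big[(1+X_T^*)^d;\ X_T^*>4\varepsilon\big]=O(T^2).$$
It follows that (9) holds with $X$ in place of $\bar X$, up to an error $O(T^2)$.

Finally, divide by $T$ and let $T=2^{-j}\downarrow0$, using (3) and monotone convergence. Then let $\varepsilon\downarrow0$ and use Lemma 3.6 and $|K_{6\varepsilon}|\to|K|$. $\square$

*Proof of Theorem 3.3.* By Lemma 2.1 and a countable covering of $\partial D$, we may assume $D=D_g$. Let $L_0$ be the Hölder constant of order $p-1$ of $\nabla g$. Then
$$|\partial_\lambda\nabla_\lambda g(z,y)|=\lambda^{-2}\Big|\int_0^\lambda\big(\nabla g(z+\lambda y)-\nabla g(z+sy)\big)\cdot y\,ds\Big|\le L_0\,\lambda^{p-2}|y|^p .$$
So both $(+)$ and $(-)$ hold in case (H) with $L=L_0/(p-1)$. Proposition 3.7 and (5) prove (6) for compact sets. Inner regularity extends it to Borel sets. $\square$

## 4. Curved boundaries: General Lévy processes

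We now allow an arbitrary, possibly degenerate, Gaussian component. The term $\kappa|K|$ in Proposition 3.7 then no longer vanishes. We will show that it matters only where $An=0$, and that there the boundary is almost everywhere flat to second order in the Gaussian directions.

### 4.1. The flux formula and the hitting criterion

A function $g$ is *semiconvex* if $g+C|\cdot|^2$ is convex for some $C$, and *semiconcave* if $-g$ is semiconvex. We call $D$ semiconvex if it is locally of the form $D_g$ with $g$ semiconvex. This class contains all convex open sets and all open sets of class $C^{1,1}$. The following theorem is our main result.

**Theorem 4.1.** *Let $X$ be any Lévy process in $\mathbb R^d$ and let $D$ be a semiconvex open set. Then*
$$\Phi_D(B)=\int_B\gamma(n(z))\,\sigma(dz)$$
*for every Borel set $B\subset\partial D$, with $\gamma$ given by Theorem 2.2.*

**Corollary 4.2.** *Suppose that $D$ is semiconvex or that Assumption 3.1 holds. For a Borel set $B\subset\partial D$ the following are equivalent:*

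(i) *$P(\tau_D^x<\infty,\ x+X_{\tau_D^x}\in B)=0$ for almost every $x\in D$;*

(ii) *$\sigma\{z\in B:n(z)\in\mathcal C\}=0$.*

*If the potential measure $\int_0^\infty e^{-t}P(X_t\in\cdot)\,dt$ is absolutely continuous, then "almost every" in (i) may be replaced by "every".*

**Remark 4.3.** In general the exceptional set in (i) cannot be removed. A Brownian motion confined to a line leaves a ball through one of two points, and each has surface measure zero.

**Remark 4.4.** If $\nu=0$, then $\gamma(n)=\infty$ where $n^\top An>0$, and $\gamma(n)=(b\cdot n)^+$ elsewhere. This is Fichera's classification for constant coefficients. Theorem 4.1 extends it to all Lévy generators.

The two inequalities contained in Theorem 4.1 remain true in arbitrary open sets, each under a one-sided ball condition. We write $\mathbb B(x,r)$ for the open ball.

**Theorem 4.5.** *Let $X$ be any Lévy process, $D$ any open set and $B\subset\partial D$ a Borel set. Let $n$ be a Borel map from $B$ to the unit sphere.*

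(i) *If each $z\in B$ admits an $r>0$ with $\mathbb B(z+rn(z),r)\cap D=\emptyset$, then $\Phi_D(B)\le\int_B\gamma(n)\,d\sigma$.*

(ii) *If each $z\in B$ admits an $r>0$ with $\mathbb B(z-rn(z),r)\subset D$, then $\Phi_D(B)\ge\int_B\gamma(n)\,d\sigma$.*

### 4.2. Proofs

Let $q$ be as in case (Q). Then
$$\nabla_\lambda(g\pm q)(z,y)=\nabla_\lambda g(z,y)\pm z^\top\Lambda y\pm\lambda q(y),$$
and difference quotients of a convex function are nondecreasing. Hence
$$g+q\text{ convex}\ \Longrightarrow\ (+),\qquad\qquad g-q\text{ concave}\ \Longrightarrow\ (-). \tag{10}$$

#### 4.2.1. Flatness in the Gaussian directions

We use Alexandrov's theorem in the following form ([16], Theorem 14.25). If $g$ is semiconvex or semiconcave, then for almost every $z$ there is a symmetric matrix $H(z)$ such that, as $y\to0$,
$$g(z+y)=g(z)+\nabla g(z)\cdot y+\tfrac12y^\top H(z)y+o(|y|^2),$$
$$\nabla g(z+y)=\nabla g(z)+H(z)y+o(|y|).$$
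The second expansion is taken along points where $g$ is differentiable.

Let $N$ be the set of differentiability points $z$ with $A\theta_z=0$. Let $P_0$ be the orthogonal projection onto $\ker A'$.

**Lemma 4.6.** *Let $g$ be semiconvex or semiconcave, and let $\eta>0$. For almost every $z$ there exists $j\in\mathbb N$ such that*
$$|g(z+y)-g(z)-\nabla g(z)\cdot y|\le\tfrac12y^\top\Lambda y\qquad\text{for }|y|\le2/j, \tag{11}$$
*where $\Lambda=\eta I+jP_0$ if $z\in N$, and $\Lambda=jI$ if $z\notin N$.*

*Proof.* For $z\notin N$ this follows from the first expansion.

The first $d-1$ rows of the equation $A\theta_z=0$ show that $A'\nabla g$ is constant on $N$. At a density point of $N$, the second expansion therefore gives $A'H(z)=0$. Since $H(z)$ is symmetric, $H(z)=P_0H(z)P_0$. Now (11) follows from the first expansion for large $j$. $\square$

#### 4.2.2. Envelopes of paraboloids

**Proposition 4.7.** *Let $E\subset\mathbb R^{d-1}$ be Borel. If $g$ is semiconvex, then*
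$$\Phi_{D_g}(\hat E)=\int_E\gamma(\theta_z)\,dz .$$
*If $g$ is semiconcave, then*
$$\Phi_{D_g}(\hat E)\ge\int_E\gamma(\theta_z)\,dz .$$

*Proof.* We may assume that $E$ is bounded. Fix $\eta>0$. By Lemma 4.6 and inner regularity of Lebesgue measure, $E$ is the disjoint union of a Borel null set $E^0$ and countably many compact sets $K$ of positive measure with the following properties:

- $K$ lies either in $N$ or in its complement;
- (11) holds on $K$ with a single $j$ and $\Lambda$;
- $\operatorname{diam}K\le1/j$.

Fix such a set $K$, put $q(y)=\frac12y^\top\Lambda y$, and define
$$g_-(u)=\sup_{z\in K}\big(g(z)+\nabla g(z)\cdot(u-z)-q(u-z)\big),$$
$$g_+(u)=\inf_{z\in K}\big(g(z)+\nabla g(z)\cdot(u-z)+q(u-z)\big).$$
Both functions are finite. The function $g_-+q$ is convex and $g_+-q$ is concave, since they are a supremum and an infimum of affine functions.

By (11), we have $g_-\le g\le g_+$ on the $1/j$-neighborhood of $K$, with equality on $K$. In particular, the three gradients agree almost everywhere on $K$. Lemma 2.1, Proposition 3.7 and (10) give
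$$\int_K\gamma(\theta_z)\,dz-\kappa|K|\le\Phi_{D_{g_+}}(\hat K)\le\Phi_{D_g}(\hat K)\le\Phi_{D_{g_-}}(\hat K)\le\int_K\gamma(\theta_z)\,dz+\kappa|K| .$$

If $K\cap N=\emptyset$, then $\gamma(\theta_z)=\infty$ on $K$ by Theorem 2.2, and all terms are infinite. If $K\subset N$, then $\kappa=\frac\eta2\operatorname{tr}A'$, because $P_0A'=0$. Summing over $K$, we find
$$\int_E\gamma(\theta_z)\,dz-\tfrac\eta2|E|\operatorname{tr}A'\le\Phi_{D_g}\big(\widehat{E\setminus E^0}\big)\le\int_E\gamma(\theta_z)\,dz+\tfrac\eta2|E|\operatorname{tr}A' .$$
Letting $\eta\downarrow0$ proves the lower bound in both cases.

If $g$ is semiconvex, then $g$ itself satisfies $(+)$ for some $\Lambda$. Proposition 3.7 and inner regularity then give $\Phi_{D_g}(\widehat{E^0})=0$, and the upper bound follows. $\square$

*Proof of Theorem 4.1.* By Lemma 2.1 and a countable covering of $\partial D$, we may assume $D=D_g$ with $g$ semiconvex. Apply Proposition 4.7 and (5). $\square$

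*Proof of Corollary 4.2.* The boundary is Lebesgue null. For each path, the set of $x$ such that $x+X_t\in\partial D$ at some jump time $t$ is a countable union of translates of $\partial D$, and so is null.

By Fubini's theorem, for almost every $x$ an exit at a point of $\partial D$ is therefore almost surely continuous. So (i) is equivalent to $\Phi_D(B)=0$. By Theorem 3.3 or Theorem 4.1, this is equivalent to (ii).

Now let the potential measure be absolutely continuous and suppose that (i) holds. For an independent exponential time $e$ of any rate, $X_e$ has a density. The Markov property gives
$$P\big(e<\tau_D^x<\infty,\ x+X_{\tau^x_D}\in B\big)=0\qquad\text{for every }x\in D .$$
Since $\tau_D^x>0$, it remains to let the rate tend to infinity. $\square$

#### 4.2.3. Arbitrary open sets

*Proof of Theorem 4.5.* For fixed $r$, each ball condition is a closed condition on $(z,n)$. After a countable Borel partition of $B$ and a rotation for each piece, we may assume that

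- one radius $r$ works for all $z\in B$,
- $n^d\ge1/2$ on $B$,
- $\operatorname{diam}B<r/16$.

Let $U$ be the open $r/16$-neighborhood of $B$, and put $\theta(z)=n(z)/n^d(z)$. Then $|\theta|\le2$ and $|\theta'|\le\sqrt3$.

For $x\in U$ and $z\in B$ write $y=x-z$ and $h=\theta(z)\cdot y$. Then $|h|\le r/4$. Since $y^d=h-\theta'\cdot y'$, we also have $|y|^2\le7|y'|^2+2h^2$. Therefore, for either sign,
$$\pm2r\,n(z)\cdot y\le|y|^2\quad\Longrightarrow\quad\pm h\le|y|^2/r\quad\Longrightarrow\quad\pm h\le14|y'|^2/r . \tag{12}$$

(i) Define the semiconvex function
$$g(u)=\sup_{z\in B}\big(\theta'(z)\cdot(u-z')-z^d-14|u-z'|^2/r\big).$$
A point $x\in D\cap U$ lies outside all the exterior balls. So (12) with the plus sign gives $x^d+g(x')\le0$. The inequality is strict because $D\cap U$ is open. Thus $D\cap U\subset D_g$.

For $z\in B$ we have $z^d+g(z')\le0$ by continuity, and the reverse inequality holds by the definition of $g$. Hence $B\subset\partial D_g$. At $z'$ the function $g$ touches the paraboloid associated with $z$. So $\theta_{z'}=\theta(z)$ whenever $g$ is differentiable at $z'$. Lemma 2.1, Proposition 4.7 and (5) give
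$$\Phi_D(B)\le\Phi_{D_g}(B)=\int_B\gamma(n)\,d\sigma .$$

(ii) Define the semiconcave function
$$g(u)=\inf_{z\in B}\big(\theta'(z)\cdot(u-z')-z^d+14|u-z'|^2/r\big).$$
By (12) with the minus sign, $x^d+g(x')\ge0$ on $U\setminus D$. Hence $D_g\cap U\subset D$. Since $B\subset U\setminus D$, we again have $B\subset\partial D_g$, and the normals agree almost everywhere on $B$. Thus
$$\Phi_D(B)\ge\Phi_{D_g}(B)\ge\int_B\gamma(n)\,d\sigma .\qquad\square$$

## 5. Examples

### 5.1. Balls and stable processes

Corollary 4.2 applies to a ball and to the complement of a closed ball. In both cases the sphere is hit at the exit time, from a set of starting points of positive measure, if and only if $\sigma(\mathcal C)>0$. So a Lévy process creeps into a ball exactly when it creeps out of it, and the radius plays no role.

Let $A=0$ and $1\le\alpha<2$. Suppose that $\nu$ has the polar form $r^{-1-\alpha}dr\,\pi(d\xi)$, where the support of $\pi$ spans $\mathbb R^d$. Every nonzero projection $\theta\cdot X$ has unbounded variation. Its Lévy density is $c_\pm|x|^{-1-\alpha}$ for $\pm x>0$, where
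$$c_\pm=\int\big((\theta\cdot\xi)^\pm\big)^\alpha\,\pi(d\xi).$$
The integral (4) converges exactly when $c_+=0$. Hence
$$\mathcal C=\{\theta:|\theta|=1,\ \theta\cdot\xi\le0\text{ for all }\xi\in\operatorname{supp}\pi\}.$$
The process therefore creeps out of a ball if and only if $\operatorname{supp}\pi$ lies in an open hemisphere.

Now let $\alpha>1$ and add an independent isotropic stable process of index $\tilde\alpha<\alpha$. The sum jumps in all directions. For $\theta$ in the set above, the integrand in (4) is $O(x^{\alpha-\tilde\alpha-1})$. For every other unit vector it is at least of order $1/x$. Thus $\mathcal C$ is unchanged.

### 5.2. Sharpness of the smoothness assumption

Let $1<\alpha\le2$ and let $W$ be a real symmetric $\alpha$-stable process, that is, a Brownian motion if $\alpha=2$. Put $X_t=(W_t,t)$.

If $\alpha<2$, Theorem 3.3 gives the flux formula in $C^{1,\beta}$ sets for $\alpha-1<\beta\le1$. If $\alpha=2$, Theorem 4.1 gives it in $C^{1,1}$ sets. Neither exponent can be lowered.

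**Proposition 5.1.** *There exist an open set $D\subset\mathbb R^2$, of class $C^{1,\beta}$ for every $0<\beta<\alpha-1$, and a compact set $B\subset\partial D$ such that $\sigma(B)>0$, $\gamma(n)=1$ on $B$, and $\Phi_D(B)=0$.*

*Proof.* We construct a Cantor set $F\subset[0,1]$. At step $j\ge1$, remove from each of the $2^{j-1}$ remaining intervals an open middle interval of length $l_j=2^{-j}(j+1)^{-2}$. Then $|F|>0$. Every $z\in F$ is within distance $2^{-j}$ of the center $c_j(z)$ of a gap removed at step $j$.

Let $\varphi\ge0$ be smooth and supported in $(-1/2,1/2)$, with $\varphi(0)=1$. On a gap of step $j$ with center $c$ put
$$g(u)=2^{-j\alpha}\varphi\big((u-c)/l_j\big),$$
and put $g=0$ elsewhere. The bumps of step $j$ have disjoint supports, and their sum has $C^{1,\beta}$ norm $O(2^{-j\alpha}l_j^{-1-\beta})$. These norms are summable for $\beta<\alpha-1$.

Take $D=D_g$ and $B=F\times\{0\}$. On $F$ both $g$ and $\nabla g$ vanish. So $n=(0,1)$ and $\gamma(n)=1$ on $B$.

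A path started at $(u,-t)$ can reach $B$ only at time $t$. Substituting $z=u+W_t$ and reversing time gives
$$EV_T(X;D,B)\le\int_0^T\int_FP\big(g(z+W_s)\le s\text{ for all }0\le s<t\big)\,dz\,dt . \tag{13}$$

Let $T_y$ be the hitting time of $y$ by $W$. It is almost surely finite because $\alpha>1$, and it has the law of $|y|^\alpha T_1$. The Markov property at time $1/2$ gives, for small $\delta>0$,
$$P(T_1<1)\ge P(|W_{1/2}-1|<\delta)\,P(T_1<\delta^{-\alpha}/2)>0 .$$

Fix $z\in F$. With probability at least $P(T_1<1)$, the path $z+W$ visits $c_j(z)$ at some time $s<2^{-j\alpha}$. At that time $g(z+W_s)=2^{-j\alpha}>s$. By Fatou's lemma and Blumenthal's zero–one law, this happens almost surely for infinitely many $j$. The integrand in (13) therefore vanishes, and $\Phi_D(B)=0$. $\square$
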